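\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title{On the fundamental groups of Polish subsets of three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem*{restateA}{Theorem \ref{dichotomy}}
\newtheorem*{restateB}{Theorem \ref{borel}}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Xh}{\widehat{X}}

\begin{document}

\begin{abstract}
We prove that the fundamental group of a path connected $G_\delta$ subset of $\R^3$, in particular of a compact one, is either countable or of cardinality $2^{\aleph_0}$. The same holds for first homology and for the quotient of the fundamental group by any verbal subgroup. This removes the hypothesis of local connectedness from the dichotomies of \cite{Sh} and \cite{Co} in the largest dimension in which it can be removed. The result follows from a definability theorem: in such a set, either some point carries arbitrarily small essential loops or homotopy of loops is a Borel relation. Examples show that the hypotheses are needed.
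\end{abstract}

\maketitle

\section{Introduction}

One of the first things to ask about a fundamental group is how many elements it has. Shelah \cite{Sh} proved that the fundamental group of a Peano continuum is finitely generated or of cardinality $2^{\aleph_0}$, and Pawlikowski \cite{P} gave a proof by Baire category. Conner and Corson \cite{CoCo} obtained the analogue for first homology. Corson \cite{Co} then showed that for a connected, locally path connected Polish space, the quotient of the fundamental group by any analytic normal subgroup is countable or of cardinality $2^{\aleph_0}$.

All of these theorems depend on local path connectedness. Without it the conclusion in \cite{Co} is weaker: the cardinality is at most $\aleph_1$ or is $2^{\aleph_0}$. The value $\aleph_1$ does occur for a compact subset of $\R^4$, by a construction of Becker \cite{Be} (see Example \ref{four}), and Wu \cite{W} has built on that construction to realize many analytic equivalence relations as homotopy of loops. For planar sets there is no such difficulty, since the fundamental group injects into the shape group \cite{FZ} and homotopy is therefore a closed relation. This paper settles the remaining dimension.

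The Polish subspaces of $\R^3$ are its $G_\delta$ subsets. A subgroup of a group $G$ is \textbf{verbal} if it is generated by all values in $G$ of some set of words. We say that a quotient of $\pi_1(X,x)$ has \textbf{perfectly many} elements if the loop space contains a Cantor set whose members represent pairwise distinct elements of the quotient. For Polish $X$ such a quotient has cardinality $2^{\aleph_0}$.

\begin{bigtheorem}\label{dichotomy}
Let $X$ be a path connected $G_\delta$ subset of $\R^3$ and let $N$ be an intersection of countably many verbal subgroups of $\pi_1(X)$. Then $\pi_1(X)/N$ is countable or has perfectly many elements. In particular each of the following groups is countable or of cardinality $2^{\aleph_0}$:
\begin{enumerate}
\item $\pi_1(X)$;
\item the singular homology group $H_1(X)$;
\item the quotient of $\pi_1(X)$ by a term of index at most $\omega$ of its derived series or its lower central series;
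\item the quotient of $\pi_1(X)$ by the subgroup generated by all $n$-th powers.
\end{enumerate}
\end{bigtheorem}

These are the groups listed in the first main theorem of \cite{Co}, except for the terms of the derived series beyond $\omega$, which we do not treat.

As in \cite{Co}, a subgroup of $\pi_1(X,x)$ is called Borel, or analytic, when the set of loops representing its elements is so. Verbal subgroups are always analytic. Call a point $p$ \textbf{$N$-wild} if there are loops at $p$ of arbitrarily small diameter which do not lie in $N$. One such point already gives perfectly many elements, by Pawlikowski's argument. If there is no such point and $X$ is locally path connected, then $N$ is open \cite{Co}. If $X$ is not locally path connected then $N$ can fail to be Borel, even for compact subsets of $\R^4$. Our main work is to show that this does not happen in $\R^3$.

\begin{bigtheorem}\label{borel}
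Let $X$ be a path connected $G_\delta$ subset of $\R^3$ and let $N$ be a verbal subgroup of $\pi_1(X,x)$. If $X$ has no $N$-wild point then $N$ is Borel.
\end{bigtheorem}

The closest earlier work concerns path components, one dimension lower. Becker \cite{Be} showed that the path component relation of a compact subset of $\R^3$ can realize any analytic equivalence relation, and asked whether it must be Borel for compact subsets of the plane. After partial results of Becker and Pol \cite{BP}, Debs and Saint Raymond \cite{DSR} proved that it is Borel for every planar $G_\delta$ set; see also \cite{U}. We take from this line of work the idea of combining the path metric with Moore's theorem that the plane contains only countably many disjoint triods \cite{Mo}. Our Lemma \ref{meet} is a version, for arbitrary compacta, of Young's extension of Moore's theorem to a disc with an arc attached at an interior point \cite{Y}.

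In Section \ref{Prelim} we introduce the path metric and record what follows from the presence or absence of wild points. In Section \ref{Core} we find a core of $X$ which is separable in the path metric. Outside the core, a compact set which locally separates $\R^3$ has exactly two sides and has nothing else attached to it. In Section \ref{Extension} we use this to prove an extension theorem for maps into arbitrary complexes. In Section \ref{Faces} we show that whether a loop lies in $N$ is determined by the core, a finite graph, and finitely many canonical sets which we call faces. This replaces an existential quantifier over homotopies by a quantifier with finitely many witnesses, and in Section \ref{Borelsection} we deduce the two theorems. Section \ref{Examples} contains examples illustrating their sharpness. We work in \textbf{ZFC}, and \cite{Ke} is our reference for descriptive set theory.

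\section{Preliminaries}\label{Prelim}

Until Section \ref{Examples}, $X$ is a path connected $G_\delta$ subset of $\R^3$ with base point $x$. We fix a complete compatible metric $d$ on $X$ with $d(p,q)\geq |p-q|$. Diameters of subsets of $X$ refer to $d$ unless we say otherwise. The space $L_x$ of loops at $x$ is Polish in the $\sup$ metric.

We fix a verbal subgroup $N\leq \pi_1(X,x)$, put $\Gamma=\pi_1(X,x)/N$, and write $[l]$ for the class in $\Gamma$ of $l\in L_x$. The subgroup $N$ is analytic by the closure properties in \cite[Section 3]{Co}. As $N$ is normal, it makes sense to say that a loop with any base point lies in $N$. A \textbf{Peano continuum} is a metrizable continuous image of $[0,1]$; such spaces are locally path connected. A ball in $\R^3$ is \textbf{rational} if its center and radius are.

We shall use the following classical facts (see \cite{Hu}, \cite{HW}, \cite{Sp}). Here $A$ is a closed subset of a compact metric space $Y$, and $H^*_c$ is \v{C}ech cohomology with compact supports.

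\begin{enumerate}
\item[(F1)] (Borsuk) A map from $A$ to an ANR or a CW complex extends over $Y$ if it is homotopic to a map which does.
\item[(F2)] (Kuratowski) If $\dim(Y\setminus A)\leq 2$ then every map from $A$ to a finite simply connected CW complex extends over $Y$. A subset of $\R^3$ with empty interior has dimension at most $2$.
\item[(F3)] If $H^2_c(Y\setminus A;\Z)=0$ then every map from $A$ to the circle extends over $Y$.
\item[(F4)] (Alexander duality) If $W$ is relatively closed in an open set $M\subseteq \R^3$, then $H^k_c(W)\simeq H_{3-k}(M,M\setminus W)$.
\item[(F5)] Two based maps from a Peano continuum to a $K(\Gamma,1)$ complex which induce the same homomorphism on $\pi_1$ are homotopic. Indeed they classify isomorphic principal $\Gamma$-coverings.
\end{enumerate}

\begin{lemma}\label{peano}
In a path connected, locally path connected metric space, every compact set lies in a Peano continuum.
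\end{lemma}

\begin{proof}
Map the middle-thirds Cantor set onto the compact set, which we may assume nonempty. By compactness, sufficiently close points of this set are joined by small paths. So the map extends over the complementary intervals by paths whose diameters tend to $0$.
\end{proof}

\begin{definition}
Let $\rho(p,q)$ be the infimum of the diameters of paths in $X$ from $p$ to $q$. We write $\Xh$ for the metric space $(X,\rho)$ and call its compact subsets \textbf{$\rho$-compact}.
\end{definition}

We have $\rho\geq d$, so the topologies of $\Xh$ and of $\R^3$ agree on every $\rho$-compact set. A continuous map from a locally path connected space to $X$ is continuous as a map to $\Xh$. Thus $X$ and $\Xh$ have the same paths, homotopies and Peano subcontinua, and a path has the same diameter in both metrics. Open balls of $\Xh$ are path connected. The space $\Xh$ is complete: join consecutive terms of a rapidly Cauchy sequence by paths of summable diameters, and use the completeness of $d$ to supply an endpoint. In general $\Xh$ is not separable. For $Y\subseteq X$ we write $Y_\eta$ for the open $\eta$-neighborhood of $Y$ in $\Xh$.

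The next lemma is the argument of \cite{P}, as used in \cite{Co}.

\begin{lemma}\label{wild}
If $X$ has an $N$-wild point then $\Gamma$ has perfectly many elements.
\end{lemma}

\begin{proof}
We may assume the point is $x$. Choose loops $l_n\in L_x$, not in $N$, with diameters tending to $0$. For $\alpha\in\{0,1\}^\omega$ let $l^\alpha$ be the infinite concatenation whose $n$-th factor is $l_n$ if $\alpha(n)=1$ and is constant otherwise. The map $\alpha\mapsto l^\alpha$ is continuous, so the relation $[l^\alpha]=[l^\beta]$ is analytic. Sequences which differ in exactly one coordinate are inequivalent. A nonmeager class would be comeager in a basic open set, and so would meet its image under the change of one sufficiently late coordinate. Hence every class is meager. The relation is then meager by the Kuratowski--Ulam theorem, and Mycielski's theorem \cite[19.1]{Ke} gives the required Cantor set.
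\end{proof}

\begin{lemma}\label{close}
Suppose $X$ has no $N$-wild point and $Y$ is $\rho$-compact. There is $\eta>0$ such that:
\begin{enumerate}
\item every loop in $Y_\eta$ of diameter less than $\eta$ lies in $N$;
\item if $l,l'\in L_x$ lie in $Y_\eta$ and $\rho(l(s),l'(s))<\eta$ for all $s$, then $[l]=[l']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point is the center of a ball of $\Xh$ all of whose loops lie in $N$. By compactness there is $r>0$ such that all balls of radius $r$ centered in $Y$ have this property. Let $\eta=r/10$. Then (1) is clear. For (2), cut $[0,1]$ into intervals on which both loops have diameter less than $\eta$, and join corresponding division points by paths of diameter less than $\eta$. Each of the resulting quadrilaterals lies in one of the balls.
\end{proof}

Let $\mathcal{V}$ be the countable family of connected finite unions of rational open balls which contain $x$. For $V\in\mathcal{V}$ the group $\pi_1(V,x)$ is countable, and we write $[l]_V$ for the class of a loop in it. The following is a variant of the nerve construction of Cannon and Conner \cite{CC}.

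\begin{lemma}\label{thicken}
Suppose $X$ has no $N$-wild point and $Y\subseteq X$ is a Peano continuum containing $x$. There are $\delta>0$, a set $V\in\mathcal{V}$ containing $Y_\delta$, and a homomorphism $\phi:\pi_1(V,x)\rightarrow\Gamma$ such that $\phi([l]_V)=[l]$ for every $l\in L_x$ lying in $Y_\delta$.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma \ref{close}. Choose $0<\theta<\eta/10$ such that $\rho(p,q)<\eta/10$ whenever $p,q\in Y$ and $|p-q|<3\theta$. Choose $V\in\mathcal{V}$ containing $Y$ and lying in its Euclidean $\theta$-neighborhood, and $0<\delta<\theta$ with $Y_\delta\subseteq V$. Let $r:V\rightarrow Y$ be any function with $r(x)=x$ and $|r(v)-v|<\theta$.

Given a loop $l$ at $x$ in $V$, cut it into pieces of Euclidean diameter less than $\theta$. Apply $r$ to the division points, and join consecutive images by paths in $X$ of diameter less than $\eta/10$. Call the resulting loop $l^\#$. By Lemma \ref{close}(1), the class $[l^\#]$ does not change when the joining paths are changed or a division point is added. Cutting a homotopy into small squares shows in the same way that it depends only on $[l]_V$. This defines $\phi$.

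If $l$ lies in $Y_\delta$ then $\rho(l(s),r(l(s)))<\eta/5$ for all $s$. For a fine subdivision, Lemma \ref{close}(2) then gives $[l^\#]=[l]$.
\end{proof}

\section{A Separable Core}\label{Core}

In this section we show that all the two-dimensional branching of $X$ takes place in a separable part of $\Xh$. No assumption on wild points is made here or in Section \ref{Extension}.

\begin{definition}
A \textbf{type} is a tuple $(B,Q_0,\ldots,Q_k)$, where $k\in\{1,2\}$, $B$ is a rational open ball, and the $Q_i$ are rational closed balls in $B$. A \textbf{configuration} of this type is a pair $(S,C)$, where $S$ is $\rho$-compact and $C\subseteq X\cap B$ is a Peano continuum, such that:
\begin{enumerate}
\item the $Q_i$ lie in pairwise distinct components of $B\setminus S$;
\item $C$ contains every point of $S$ in the convex hull of $Q_0\cup\cdots\cup Q_k$;
\item if $k=1$ then $C$ meets $Q_1$.
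\end{enumerate}
\end{definition}

For $k=1$ one should picture a sheet with a whisker, and for $k=2$ a book with three pages.

\begin{lemma}\label{meet}
If $(S,C)$ and $(S',C')$ are configurations of the same type then $S\cup C$ meets $S'\cup C'$.
\end{lemma}

\begin{proof}
Suppose not. Then $C'$ lies in one component of $B\setminus S$. So $S$ separates $C'$ in $B$ from each $Q_i$ with at most one exception, and if $k=1$ the exception is $Q_1$. The same is true of $S'$ and $C$. Hence some $Q_i$ is separated from $C'$ by $S$ and from $C$ by $S'$.

The segment from the center of $Q_i$ to the center of another $Q_j$ meets $S$. Let $z$ be its first point in $S\cup S'$. By symmetry we may assume $z\in S$, so that $z\in C$ and $z\notin S'$. The part of the segment up to $z$ then joins $Q_i$ to $C$ in $B\setminus S'$, a contradiction.
\end{proof}

We now construct the core. For each type which has a configuration, choose one. The union of the chosen sets is separable in $\Xh$. Let $D_0\subseteq X$ be a countable set which contains $x$, is dense in $X$ for the Euclidean topology, and contains a $\rho$-dense subset of this union. Given $D_n$, choose for all $p,q\in D_n$ and each rational $r>\rho(p,q)$ a path from $p$ to $q$ of diameter less than $r$. Obtain $D_{n+1}$ by adding to $D_n$ a countable dense subset of each of these paths.

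\begin{definition}
The \textbf{core} $X_0$ is the closure of $\bigcup_n D_n$ in $\Xh$, with the metric $\rho$. We write $\Pi$ for the open subspace $\Xh\setminus X_0$.
\end{definition}

The core is Polish. By concatenating the chosen paths, one joins any $p,q\in X_0$ within $X_0$ by paths of diameter arbitrarily close to $\rho(p,q)$. So $X_0$ and its open balls are path connected. The set $\Pi$ has empty interior in $\R^3$ because $D_0$ is dense in $X$. By Lemma \ref{meet},
\begin{equation}\label{noconfig}
\text{there is no configuration $(S,C)$ with $S\cup C\subseteq\Pi$.}
\end{equation}

\begin{definition}
Let $S$ be $\rho$-compact, $B\subseteq\R^3$ an open ball and $\Lambda$ an abelian group. A \textbf{$\Lambda$-coloring} is a locally constant function $c:B\setminus S\rightarrow\Lambda$. It is \textbf{essential} at $q\in B$ if it takes at least two values in every Euclidean neighborhood of $q$. A point $q\in S\cap\Pi$ is \textbf{two-sided} for $S$ if some $\Z/2$-coloring is essential at $q$.
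\end{definition}

Whether $q$ is two-sided for $S$ depends only on a neighborhood of $q$ in $S$.

\begin{lemma}\label{sides}
Let $S$ be $\rho$-compact and $q\in S\cap\Pi$.
\begin{enumerate}
\item If a $\Lambda$-coloring $c$ is essential at $q$, then $q$ has a neighborhood in $\Xh$ consisting of two-sided points of $S$ at which $c$ is essential.
\item Two $\Z/2$-colorings which are essential at $q$ differ by a constant near $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S\cap X_0$ is compact and misses $q$. So we may assume that the colorings are defined on $B\setminus S$ for a rational ball $B\ni q$ and, replacing $S$ by $S\cap\overline{B}$, that $S\subseteq\Pi$. In particular $S$ is nowhere dense in $\R^3$. Choose an open ball $E$ of $\Xh$ about $q$ with $E\subseteq B\cap\Pi$. Then choose a Euclidean open ball $B'\subseteq B$ about $q$ with $S\cap\overline{B'}\subseteq E$.

(1) Either two values of $c$ are each taken arbitrarily near $q$, or $c$ takes pairwise distinct values along a sequence tending to $q$. In both cases, composing $c$ with a suitable function $\Lambda\rightarrow\Z/2$ gives a $\Z/2$-coloring which is essential at $q$. Let $U_0$ and $U_1$ be its color classes and let $S_1=S\cap\overline{U_0}\cap\overline{U_1}$, with closures taken in $\R^3$. The points of $S_1\cap B$ are two-sided for $S$ and $c$ is essential at them. So it suffices to show that $E\cap B'\subseteq S_1$.

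Since $S$ is nowhere dense, $B\setminus S_1$ is the disjoint union of the open sets $U_i'=B\setminus\overline{U_{1-i}}$, and $U_i\subseteq U_i'$. Suppose that $p\in (E\cap B')\setminus S_1$, say $p\in U_1'$. Choose rational closed balls $Q_i\subseteq U_i'\cap B'$ with $p\in Q_1$. By Lemma \ref{peano} there is a Peano continuum $C\subseteq E$ containing $p$ and $S\cap\overline{B'}$. Then $(S_1,C)$ is a configuration of type $(B,Q_0,Q_1)$, contrary to \eqref{noconfig}.

(2) Otherwise we have colorings $c$ and $c'$ such that $c$, $c'$ and $c+c'$ are all essential at $q$. Then $(c,c')$ takes at least three values arbitrarily near $q$. Choose rational closed balls $Q_0,Q_1,Q_2\subseteq B'\setminus S$ on which it takes three different values, and a Peano continuum $C\subseteq E$ containing $S\cap\overline{B'}$. The pair $(S,C)$ contradicts \eqref{noconfig}.
\end{proof}

We translate this into cohomology. Let $S$ be $\rho$-compact and let $W\subseteq S\cap\Pi$ be relatively open in $S$. Then $W$ is closed and nowhere dense in the open set $M=\R^3\setminus(S\setminus W)$. A class $\xi\in H^1(M,M\setminus W;\Lambda)$ is the same thing as an isomorphism class of principal $\Lambda$-coverings of $M$ equipped with a section over $M\setminus W$. Over a ball $B\subseteq M$, comparing the section with a trivialization gives a $\Lambda$-coloring, well defined up to an additive constant.

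The \textbf{support} of $\xi$ is the set of points at which these colorings are essential. It is closed in $W$. If it is empty then the section extends over $M$, and so $\xi=0$.

\begin{lemma}\label{support}
Let $S$, $W$ and $M$ be as above.
\begin{enumerate}
\item The support of a class in $H^1(M,M\setminus W;\Lambda)$ is open in $\Xh$ and consists of two-sided points of $S$.
\item Every clopen subset of $W$ consisting of two-sided points of $S$ is the support of a class in $H^1(M,M\setminus W;\Z/2)$.
\item If $W$ is connected and contains a point which is not two-sided for $S$, then $H^2_c(W;\Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{sides}(1).

For (2) let $W'$ be the clopen set. By Lemma \ref{sides}(1), each point of $W'$ lies in a ball $B\subseteq M$ with $B\cap S\subseteq W'$ which carries a $\Z/2$-coloring essential at every point of $B\cap S$. On $M\setminus W'$ use the constant function $0$. By Lemma \ref{sides}(2), the difference of any two of these functions extends uniquely to a locally constant function on the overlap of the two open sets. These differences are the transition functions of a double covering of $M$, and the functions themselves define a section over $M\setminus W$. The resulting class has support $W'$.

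In (3), every support is clopen in $W$ and omits a point, by (1), and so is empty. Thus $H^1(M,M\setminus W;\mathbb{Q}/\Z)=0$. This is the group of homomorphisms from $H_1(M,M\setminus W;\Z)$ to $\mathbb{Q}/\Z$, so $H_1(M,M\setminus W;\Z)=0$. Now apply (F4).
\end{proof}

\section{Extending Maps}\label{Extension}

A connected surface with a free edge collapses to a graph. The following proposition is a substitute for this fact outside the core. A point which is not two-sided plays the part of the free edge.

\begin{proposition}\label{extend}
Let $Y\subseteq X$ be a Peano continuum and let $A\subseteq Y$ be a nonempty closed set with $Y\setminus A\subseteq\Pi$. Suppose that every component of $Y\setminus A$ contains a point which is not two-sided for $Y$. Then every map from $A$ to a connected CW complex extends over $Y$.
\end{proposition}

\begin{proof}
The image of $A$ lies in a finite connected subcomplex. Attach finitely many $2$-cells to make this subcomplex simply connected. By (F2) the map extends to a map of $Y$ into the enlarged complex. We remove the new cells one at a time.

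It therefore suffices to consider a finite complex $\Omega=\Omega'\cup\sigma$, where $\sigma$ is an open $2$-cell attached to $\Omega'$, and a map $f:Y\rightarrow\Omega$ with $f(A)\subseteq\Omega'$. Let $o$ be the center of $\sigma$. Since $\Omega\setminus\{o\}$ retracts to $\Omega'$, we need only change $f$, away from $A$, so that it omits $o$.

Take a compact neighborhood of $f^{-1}(o)$ in $f^{-1}(\sigma)$. It meets finitely many components of $f^{-1}(\sigma)$. By Lemma \ref{peano} there are pairwise disjoint continua $C_1,\ldots,C_m\subseteq f^{-1}(\sigma)$ such that $f^{-1}(o)$ lies in the interior, relative to $Y$, of $C=C_1\cup\cdots\cup C_m$. We argue by induction on $m$. If $m=0$ there is nothing to do.

Suppose $m>0$. The component of $Y\setminus A$ containing $C_1$ is arcwise connected and contains a point $z$ which is not two-sided for $Y$. Let $\alpha\subseteq Y\setminus A$ be an arc from $z$ to $C$ which meets $C$ only in its last point; if $z\in C$ let $\alpha=\{z\}$. Renumber so that this last point lies in $C_1$.

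We first arrange that $f(\alpha)\subseteq\sigma$. This already holds if $\alpha$ is a point. Otherwise $\alpha$ lies in the compact set $Y'=Y\setminus\operatorname{int}C$, which $f$ maps into the ANR $\Omega\setminus\{o\}$. Put $A'=(A\cup C)\cap Y'$. The arc $\alpha$ meets $A'$ only in its last point. So $f|(A'\cup\alpha)$ is homotopic in $\Omega\setminus\{o\}$, relative to $A'$, to a map which is constant on $\alpha$. By (F1) that map extends to a map $Y'\rightarrow\Omega\setminus\{o\}$, which we combine with $f|C$. This changes none of $f|A$, $f|C$ and $f^{-1}(o)$, and now $f(C\cup\alpha)\subseteq\sigma$.

Choose a closed disc $D\subseteq\sigma$ whose interior contains $o$ and $f(C\cup\alpha)$. Let $U$ be the component of $f^{-1}(\operatorname{int}D)$ containing $C_1\cup\alpha$. It is open in $Y$, lies in $Y\setminus A$, and contains $z$. So $H^2_c(U;\Z)=0$ by Lemma \ref{support}(3). The frontier of $U$ in $Y$ is mapped into the circle $\partial D$. By (F3) we may redefine $f$ on $U$ so that $f(U)\subseteq\partial D$.

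Each $C_j$ is either contained in $U$ or disjoint from it. The new preimage of $o$ lies in the interior of the union of those which are disjoint from $U$. There are fewer than $m$ of these and $f$ is unchanged on them, so the induction is complete.
\end{proof}

\section{Skeleta and Faces}\label{Faces}

\begin{definition}
A \textbf{skeleton} is a finite, possibly empty, sequence of injective paths in $X$, called its edges, such that the interior of each edge misses $X_0$ and all the other edges. We use the same letter $T$ for a skeleton and for the union of its edges.
\end{definition}

Thus $T$ is a finite graph, and it meets $X_0$ only in vertices.

\begin{lemma}\label{good}
If $X$ has no $N$-wild point, then every element of $\Gamma$ is represented by a loop in $X_0\cup T$ for some skeleton $T$.
\end{lemma}

\begin{proof}
Let $T$ be a skeleton, let $\alpha$ be a path starting in $R=X_0\cup T$, and let $\epsilon>0$. We claim that there are a skeleton $T'\supseteq T$ and a path in $X_0\cup T'$ which has the same endpoints as $\alpha$ and lies within $\rho$-distance $\epsilon$ of the image of $\alpha$.

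If the endpoints coincide we use the constant path. Otherwise we may assume that $\alpha$ is injective. The set $R$ is closed in $\Xh$ and locally path connected, being a finite union of closed locally path connected sets. The components of $\alpha^{-1}(X\setminus R)$ determine countably many subarcs of $\alpha$, only finitely many of which exceed any given diameter. Since $R$ meets $\alpha$ in a compact set, all but finitely many of these subarcs can be replaced by paths in $R$ whose diameters are less than $\epsilon$ and tend to $0$. Add the remaining subarcs to $T$, and subdivide the old edges at the new endpoints. This proves the claim.

Now cut a given loop into pieces of small diameter and apply the claim to the pieces in turn, starting with the empty skeleton. By Lemma \ref{close}(2) the new loop has the same class as the old one.
\end{proof}

\begin{definition}
A \textbf{face} of a skeleton $T$ is a component $F$ of $\Xh\setminus(X_0\cup T)$ such that the closure $\overline{F}$ in $\Xh$ is compact, $\overline{F}$ meets $T\setminus X_0$, and every point of $F$ is two-sided for $\overline{F}$.
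\end{definition}

A face $F$ is open in $\Xh$, and $\overline{F}\setminus F\subseteq X_0\cup T$. Its points are two-sided for every $\rho$-compact set containing $F$.

\begin{lemma}\label{finite}
A skeleton has only finitely many faces.
\end{lemma}

\begin{proof}
Let $T$ have $k$ edges. At most $k$ components of $\Pi$ meet $T$, and every face lies in one of them. Suppose that one such component $\Pi_0$ contains distinct faces $F_0,\ldots,F_{k+1}$. Put
$$S=T\cup\overline{F_1}\cup\cdots\cup\overline{F_{k+1}},\quad M=\R^3\setminus(S\cap X_0),\quad M_1=M\setminus T,\quad M_2=\R^3\setminus S.$$
Then $M_1\setminus M_2=F_1\cup\cdots\cup F_{k+1}$. With $\Z/2$ coefficients we have the exact sequence
$$H^1(M,M_2)\longrightarrow H^1(M_1,M_2)\longrightarrow H^2(M,M_1).$$
The middle space has dimension at least $k+1$, by Lemma \ref{support}(2). By (F4) the last space is dual to $H^1_c(T\setminus X_0)$, which has dimension at most $k$. So some $\xi\in H^1(M,M_2)$ has nonzero image.

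The support of $\xi$ meets some $F_i$, and hence meets $\Pi_0$. It is closed in $S\setminus X_0$ and therefore in $\Pi$. It is also open in $\Xh$, by Lemma \ref{support}(1). Thus it contains $\Pi_0$. This is impossible, since $F_0$ is disjoint from $S$.
\end{proof}

If $T$ is a skeleton and $l\in L_x$ lies in $X_0\cup T$, let $Z(T,l)$ be the union of $T$, the image of $l$, and the closures of all faces of $T$. By Lemma \ref{finite} this set is $\rho$-compact.

Fix a countable base of $X_0$ consisting of open balls of $X_0$. Let $\mathcal{O}$ be the family of connected finite unions of these balls which contain $x$.

\begin{definition}
A \textbf{certificate} is a triple $(O,V,\gamma)$, where $O\in\mathcal{O}$, $O\subseteq V\in\mathcal{V}$ and $\gamma\in\pi_1(V,x)$, for which there is a homomorphism $\phi:\pi_1(V,x)\rightarrow\Gamma$ such that $\phi(\gamma)\neq 1$ and $\phi([m]_V)=[m]$ for every $m\in L_x$ lying in $O$.
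\end{definition}

There are only countably many certificates, so the complexity of this definition will not matter.

\begin{proposition}\label{criterion}
Suppose $X$ has no $N$-wild point. Let $T$ be a skeleton, let $l\in L_x$ lie in $X_0\cup T$, and put $Z=Z(T,l)$. Then $[l]\neq 1$ if and only if there is a certificate $(O,V,\gamma)$ with
$$Z\subseteq V,\qquad Z\cap X_0\subseteq O,\qquad [l]_V=\gamma.$$
\end{proposition}

\begin{proof}
Suppose $[l]\neq 1$. By Lemma \ref{peano} choose a Peano continuum $P\subseteq X_0$ containing $Z\cap X_0$, and a Peano continuum $Y\subseteq X$ containing $Z\cup P$. Take $\delta$, $V$ and $\phi$ from Lemma \ref{thicken}. Cover $P$ by finitely many basic balls which meet $P$ and lie in $Y_\delta$, and let $O$ be their union. Then $(O,V,[l]_V)$ is a certificate with the required properties.

Conversely, suppose that such a certificate exists, with homomorphism $\phi$, and that $[l]=1$. Then $l$ is homotopic to a finite product of values, and inverses of values, of the words which define $N$. Choose a Peano continuum $P\subseteq O$ containing $Z\cap X_0$. Choose a Peano continuum $Y\subseteq X$ containing $Z$, $P$, the finitely many loops substituted into the words, and the image of the homotopy. The words vanish identically on $\Gamma$, so
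\begin{equation}\label{killed}
\text{every homomorphism $\pi_1(Y,x)\rightarrow\Gamma$ kills the class of $l$.}
\end{equation}
Let $\Omega$ be a $K(\Gamma,1)$ complex and let $g:V\rightarrow\Omega$ be a based map inducing $\phi$. We shall extend $g|Z$ over $Y$. Since $l$ lies in $Z$ and $\phi([l]_V)\neq 1$, this will contradict \eqref{killed}.

Let $Y'$ be the union of the components of $Y\setminus X_0$ which meet $T$, and let $Y''=Y\setminus Y'$. Then $Y''$ is closed and contains $Y\cap X_0$. For each face $F$ the set $\overline{F}\setminus X_0$ is connected and meets $T$. So $Z\setminus X_0\subseteq Y'$, and hence
$$Z\cap Y''=Z\cap X_0\subseteq P.$$

By Lemma \ref{thicken} there is a based map $g':Y\rightarrow\Omega$ inducing the natural homomorphism $\pi_1(Y,x)\rightarrow\Gamma$. As $P\subseteq O$, the maps $g|P$ and $g'|P$ induce the same homomorphism, and so are homotopic by (F5). By (F1) the map $g|(Z\cap Y'')$ extends over $Y''$. Thus $g|Z$ extends over the closed set $A=Z\cup Y''$.

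It remains to check that Proposition \ref{extend} applies to $A$. Certainly $Y\setminus A\subseteq\Pi$. Each face is a component of $Y\setminus(X_0\cup T)$. So a component $W$ of $Y\setminus A$ is a component of $Y\setminus(X_0\cup T)$ which lies in $Y'$ and is not a face. Its closure is compact. Its closure also meets $T\setminus X_0$, for otherwise $W$ would be a component of $Y\setminus X_0$ missing $T$.

Suppose every point of $W$ were two-sided for $Y$, and hence for $\overline{W}$. Then $W$ would be open in $\Xh$ by Lemma \ref{sides}(1). Being connected and closed in $\Xh\setminus(X_0\cup T)$, it would be a component of that space, and therefore a face. So $W$ contains a point which is not two-sided for $Y$, and Proposition \ref{extend} gives the extension.
\end{proof}

\section{Borel Subgroups}\label{Borelsection}

We now verify that the criterion of Proposition \ref{criterion} is Borel. Let $\K(X)$ and $\K(X_0)$ be the Polish spaces of compact subsets of $(X,d)$ and $(X_0,\rho)$. The inclusions $X_0\rightarrow X$ and $\K(X_0)\rightarrow\K(X)$ are continuous injections, so they are Borel isomorphisms onto Borel sets \cite[15.1]{Ke}.

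\begin{lemma}\label{slice}
Let $a\mapsto K_a$ be a Borel map from a standard Borel space to $\K(X)$, all of whose values are $\rho$-compact. Then $a\mapsto K_a\cap X_0$ is a Borel map to $\K(X_0)$.
\end{lemma}

\begin{proof}
The set of pairs $(a,p)$ with $p\in K_a\cap X_0$ is Borel. Its sections are compact in $X_0$, because $X_0$ is closed in $\Xh$. The sections of a Borel set with compact sections depend on the parameter in a Borel way \cite[28.8]{Ke}.
\end{proof}

Apply this lemma to images of paths. It shows that the skeleta form a Borel subset $\mathcal{T}$ of the Polish space of finite sequences of paths in $X$. It also shows that
$$\mathcal{G}=\{(T,l)\in\mathcal{T}\times L_x: l\text{ lies in }X_0\cup T\}$$
is Borel.

\begin{lemma}\label{faceborel}
The map $(T,l)\mapsto Z(T,l)$ from $\mathcal{G}$ to $\K(X)$ is Borel.
\end{lemma}

\begin{proof}
Let $\mathcal{F}\subseteq\mathcal{T}\times\K(X_0)\times\K(X)$ be the set of triples $(T,\overline{F}\cap X_0,\overline{F})$, where $F$ is a face of $T$. By Lemma \ref{finite} its sections over $\mathcal{T}$ are finite. If $\mathcal{F}$ is Borel, then by the Lusin--Novikov theorem \cite[18.10]{Ke} it is a countable union of graphs of Borel partial functions. The condition that $Z(T,l)$ meet a given open set is then Borel, and the lemma follows. So we show that $\mathcal{F}$ is Borel.

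Consider triples $(T,J,K)$ with $T$ nonempty and $J\subseteq K$. Write $R=J\cup T$, a $\rho$-compact set, and $F=K\setminus R$. We begin with the following condition.

\begin{enumerate}
\item[$(*)$] For every $n\geq 1$ there is $m\geq 1$ such that, whenever $p,q\in K$ and $d(p,q)<1/m$, the point $p$ lies in a subcontinuum of $K$ of diameter at most $1/n$ which contains $q$ or meets $R$.
\end{enumerate}

For fixed $n$ and $m$ this condition is closed, as one sees by taking Hausdorff limits of the subcontinua. So $(*)$ is Borel.

Every triple in $\mathcal{F}$ satisfies $(*)$. Indeed $K$ is then $\rho$-compact, so sufficiently close points $p,q\in K$ are joined by a path in $X$ of diameter at most $1/n$. Follow this path from $p$ until it first meets $X_0\cup T$, or to its end if it never does. The part traversed lies in $K$ and is the required continuum.

Next we show that $(*)$ implies that $K$ is $\rho$-compact, that is, that the inclusion $K\rightarrow\Xh$ is continuous. By $(*)$ every point of $F$ has arbitrarily small connected neighborhoods in $F$. So the locally compact metric space $F$ is locally connected, and hence locally path connected. This gives continuity at the points of $F$.

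Suppose $K\cap R\neq\emptyset$. By $(*)$ there are $\delta_n\searrow 0$ such that every $p\in F$ with $d(p,K\cap R)<\delta_n$ lies in a continuum $C\subseteq K$ of diameter at most $2^{-n}$ which meets $R$. By the boundary bumping theorem, the component of $p$ in $C\setminus R$ has a limit point in $R$. This component lies in one path component of the open subset $\{q\in F:d(p,q)<2^{1-n}\}$ of $F$. Hence there is $p'\in F$ with
$$\rho(p,p')\leq 2^{2-n}\quad\text{and}\quad d(p',K\cap R)<\delta_{n+1}.$$
Repeating this step gives a Cauchy sequence in $\Xh$ whose limit lies in $K\cap R$. Therefore $\rho(p,R)\leq 2^{3-n}$.

Now let $p_i\rightarrow p$ in $K$, with $p\in R$. By what we have just shown there are $q_i\in R$ with $\rho(p_i,q_i)\rightarrow 0$. Then $d(q_i,p)\rightarrow 0$, and so $\rho(q_i,p)\rightarrow 0$ because $R$ is $\rho$-compact. Thus $\rho(p_i,p)\rightarrow 0$, and $K$ is $\rho$-compact.

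A triple satisfying $(*)$ belongs to $\mathcal{F}$ if and only if the following hold:
\begin{enumerate}
\item $J=K\cap X_0$ and $K\cap T\not\subseteq J$;
\item $F$ is connected and dense in $K$;
\item $H_1(\R^3\setminus R,\ \R^3\setminus(K\cup R);\ \Z/2)\neq 0$.
\end{enumerate}
To see this, assume (1) and (2) and apply Lemma \ref{support} with $S=K\cup R$ and $W=F$. It shows that (3) holds exactly when every point of $F$ is two-sided for $K$, and that $F$ is then open in $\Xh$. In that case $F$ is a connected clopen subset of $\Xh\setminus(X_0\cup T)$ with closure $K$, and so is a face. The converse follows from the same equivalence.

Condition (1) is Borel by Lemma \ref{slice}. Density in (2) can be tested on rational balls. By Lemma \ref{peano}, $F$ is connected if and only if for every $n$ there is $m$ such that the set $\{p\in K:d(p,R)>1/n\}$ is empty or lies in a subcontinuum of $K$ at distance at least $1/m$ from $R$. For fixed $n$ and $m$ this is again a closed condition.

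Finally, the homology of a pair of open subsets of $\R^3$ is computed by affine chains with rational vertices, and there are countably many of these. Condition (3) says that some such $1$-chain $a$ misses $R$ and has boundary missing $K$, while there is no such $2$-chain $b$ missing $R$ for which $a+\partial b$ misses $K$. This is Borel.
\end{proof}

We can now prove the two main theorems.

\begin{restateB}
Let $X$ be a path connected $G_\delta$ subset of $\R^3$ and let $N$ be a verbal subgroup of $\pi_1(X,x)$. If $X$ has no $N$-wild point then $N$ is Borel.
\end{restateB}

\begin{proof}
For a fixed certificate, the three conditions in Proposition \ref{criterion} define a Borel subset of $\mathcal{G}$, by Lemmas \ref{faceborel} and \ref{slice}. There are countably many certificates, so
$$\mathcal{E}=\{(T,l)\in\mathcal{G}:[l]\neq 1\}$$
is Borel. By Lemma \ref{good}, a loop $m\in L_x$ does not lie in $N$ if and only if there is $(T,l)\in\mathcal{E}$ such that $l*m^{-1}$ lies in $N$. This condition is analytic because $N$ is. So the set of loops in $N$ is both analytic and coanalytic, and it is Borel by Suslin's theorem.
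\end{proof}

\begin{restateA}
Let $X$ be a path connected $G_\delta$ subset of $\R^3$ and let $N$ be an intersection of countably many verbal subgroups of $\pi_1(X)$. Then $\pi_1(X)/N$ is countable or has perfectly many elements.
\end{restateA}

\begin{proof}
Write $N=\bigcap_i N_i$ with each $N_i$ verbal. If $X$ has an $N_i$-wild point for some $i$, then $\pi_1(X)/N_i$ has perfectly many elements by Lemma \ref{wild}, and hence so does $\pi_1(X)/N$.

Otherwise each $N_i$ is Borel by Theorem \ref{borel}, so congruence modulo $N$ is a Borel equivalence relation on $L_x$. By Silver's theorem \cite{Si}, it has countably many classes or there is a Cantor set of pairwise inequivalent loops.
\end{proof}

The particular cases listed in the introduction follow, since the trivial subgroup, the finite terms of the two series, and the subgroup generated by $n$-th powers are all verbal.

\section{Examples}\label{Examples}

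We close by testing the hypotheses, beginning with the dimension.

\begin{example}\label{four}
Let $E$ be an analytic equivalence relation on the Cantor set. Becker \cite[Theorem 4.1]{Be} constructs a compact set $K\subseteq\R^3$ containing the Cantor set, whose path components correspond to the classes of $E$. The suspension $X\subseteq\R^4$ of $K$ is compact and path connected. It is the union of two contractible open sets whose intersection is homotopy equivalent to $K$. So $X$ has no wild points, and by the van Kampen theorem $\pi_1(X)$ is free, with one generator for each class of $E$ but one.

The loop formed by the suspension arcs through two points of the Cantor set is nullhomotopic exactly when the points are $E$-equivalent. Take $E$ to be a non-Borel relation with exactly $\aleph_1$ classes. An example is the relation on binary relations on $\omega$ which identifies isomorphic well-orders and puts everything else in one class. Then the trivial subgroup of $\pi_1(X)$ is not Borel, and both $\pi_1(X)$ and $H_1(X)$ have cardinality $\aleph_1$. Thus Theorem \ref{borel} is false in $\R^4$, and so is the cardinal dichotomy whenever $\aleph_1<2^{\aleph_0}$.
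\end{example}

\begin{example}
There is a model of \textbf{ZFC} with $\aleph_1<2^{\aleph_0}$ in which every set of reals of cardinality $\aleph_1$ is coanalytic \cite{MaSo}. Corson \cite[Section 3]{Co} considers in this model a planar wedge of circles indexed by a Cantor set, and finds an analytic normal subgroup of index $\aleph_1$. So Theorem \ref{dichotomy} cannot be extended in \textbf{ZFC} to all analytic normal subgroups.

In the same model, the union of $\aleph_1$ of these circles is a coanalytic planar set whose fundamental group is free of rank $\aleph_1$. So $G_\delta$ cannot be weakened to coanalytic.
\end{example}

Our last example shows that a single wild point can destroy the conclusion of Theorem \ref{borel}.

\begin{example}
We construct a path connected compact $X\subseteq\R^3$ whose nullhomotopic loops form a complete analytic set.

Enumerate $\omega^{<\omega}$ so that each sequence precedes its extensions, and let $\epsilon_t=2^{-n}$ when $t$ is the $n$-th sequence. Choose closed solid cones $\Delta_t$ with apex $0$ and diameter $\epsilon_t$, any two meeting only in $0$. In $\Delta_t$ place a simple closed curve $b_t$, a segment $I_t$, and discs $D_{ti}$ for $i\in\omega$, any two of these sets meeting exactly in $0$. Arrange that the discs converge to $I_t$ in the Hausdorff metric, while their boundary loops $a_{ti}$ pass through $0$ and have diameters tending to $0$. For instance, $D_{ti}$ may consist of three faces of a long thin tetrahedron. Let $X$ be the union of all these sets. Its only wild point is $0$. For fixed $t$, a Peano continuum in $X$ contains only finitely many of the discs $D_{ti}$, since a path between two of them passes through $0$.

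Given a tree $\tau\subseteq\omega^{<\omega}$, call $t$ \emph{live} if some $s\in\tau$ of the same length satisfies $s\leq t$ in every coordinate. Define loops $w_t$ by
$$w_t=\prod_{i\in\omega}\bigl(a_{ti}*w_{ti}*a_{ti}^{-1}*w_{ti}^{-1}\bigr)\quad\text{if $t$ is live},\qquad w_t=b_t\quad\text{otherwise},$$
where the product is infinite concatenation. Everything indexed by extensions of $s$ which enters into $w_s$ lies within $\epsilon_s$ of $0$. So the finite truncations of this recursion converge uniformly, and $w_\emptyset$ depends continuously on $\tau$. We claim that $w_\emptyset$ is nullhomotopic if and only if $\tau$ has an infinite branch.

Suppose $y$ is a branch, and call $t$ \emph{large} if $t(j)\geq y(j)$ for all $j<|t|$. A large $t$ is live, and $ti$ is large for all but finitely many $i$. To contract $w_t$, first contract simultaneously all the $w_{ti}$ with $ti$ large. Then contract the finitely many remaining $a_{ti}$ across their discs, and cancel each loop that is left against its inverse. All of this takes place within $\epsilon_t$ of $0$. Hence the finite truncations of this recursion converge uniformly to a nullhomotopy of $w_\emptyset$.

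Conversely, suppose $w_t$ is nullhomotopic. Then $t$ is live, since $X$ retracts to $b_t$. A nullhomotopy omits an interior point of some $D_{ti}$. Let $X'$ be the part of $X$ in the cones $\Delta_s$ with $s\supseteq ti$. Retract the punctured disc to its boundary, and collapse everything outside $X'\cup D_{ti}$ to $0$. This shows that $a_{ti}$ commutes with $w_{ti}$ in
$$\pi_1(X'\vee a_{ti})\simeq\pi_1(X')*\Z.$$
So $w_{ti}$ is nullhomotopic. Starting from $t=\emptyset$ we obtain an infinite sequence all of whose initial segments are live, and K\"onig's lemma gives a branch of $\tau$.

The trees with an infinite branch form a complete analytic set \cite[27.1]{Ke}, so the trivial subgroup of $\pi_1(X,0)$ is not Borel.
\end{example}

\begin{thebibliography}{MaSo}

\bibitem[Be]{Be} H. Becker, \emph{The number of path-components of a compact subset of $\R^n$}, Logic Colloquium '95 (Haifa), Lecture Notes in Logic 11, Springer, 1998, 1--16.

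\bibitem[BP]{BP} H. Becker and R. Pol, \emph{Note on path-components in complete spaces}, Topology Appl. 114 (2001), 107--114.

\bibitem[CC]{CC} J. W. Cannon and G. R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006), 2648--2672.

\bibitem[CoCo]{CoCo} G. R. Conner and S. M. Corson, \emph{On the first homology of Peano continua}, Fund. Math. 232 (2016), 41--48.

\bibitem[Co]{Co} S. M. Corson, \emph{On definable subgroups of the fundamental group}, arXiv:1610.00145.

\bibitem[DSR]{DSR} G. Debs and J. Saint Raymond, \emph{On the arc-wise connection relation in the plane}, preprint, 2024.

\bibitem[FZ]{FZ} H. Fischer and A. Zastrow, \emph{The fundamental groups of subsets of closed surfaces inject into their first shape groups}, Algebr. Geom. Topol. 5 (2005), 1655--1676.

\bibitem[Hu]{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State University Press, 1965.

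\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[MaSo]{MaSo} D. A. Martin and R. M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic 2 (1970), 143--178.

\bibitem[Mo]{Mo} R. L. Moore, \emph{Concerning triods in the plane and the junction points of plane continua}, Proc. Nat. Acad. Sci. U.S.A. 14 (1928), 85--88.

\bibitem[P]{P} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

\bibitem[Sh]{Sh} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988), 627--632.

\bibitem[Si]{Si} J. H. Silver, \emph{Counting the number of equivalence classes of Borel and coanalytic equivalence relations}, Ann. Math. Logic 18 (1980), 1--28.

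\bibitem[Sp]{Sp} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem[U]{U} Y. Uyar, \emph{The complexity of arc-connectedness relation in the plane}, arXiv:2509.24596.

\bibitem[W]{W} F. Wu, \emph{Fundamental groups and descriptive set theory}, arXiv:2512.02355.

\bibitem[Y]{Y} G. S. Young, \emph{A generalization of Moore's theorem on simple triods}, Bull. Amer. Math. Soc. 50 (1944), 714.

\end{thebibliography}

\end{document}
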